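\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Definition}[theorem]{Definition}
\newenvironment{definition}{\begin{Definition}\rm}{\hfill$\square$\end{Definition}}
\newtheorem{Remark}[theorem]{Remark}
\newenvironment{remark}{\begin{Remark}\rm}{\hfill$\spadesuit$\end{Remark}}
\newtheorem{Example}[theorem]{Example}
\newenvironment{example}{\begin{Example}\rm}{\hfill$\spadesuit$\end{Example}}
\numberwithin{equation}{section}
\newcommand\Proof{\noindent{\bf Proof:} }
\newcommand\qed{\hfill$\square$\medbreak}
\newcommand\ZZ{{\bf Z}}
\newcommand\Zplus{\ZZ_{\ge0}}
\newcommand\cA{{\cal A}}
\newcommand\cB{{\cal B}}
\newcommand\cD{{\cal D}}
\newcommand\cF{{\cal F}}
\newcommand\cH{{\cal H}}
\newcommand\cN{{\cal N}}
\newcommand\cO{{\cal O}}
\newcommand\cU{{\cal U}}
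\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\om{\omega}
\newcommand\ph{\varphi}
\newcommand\De{\Delta}
\newcommand\iy{\infty}
\newcommand\ot{\otimes}
\newcommand\vt{\mathbin{\bar\otimes}}
\newcommand\id{{\rm id}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title{A $q$-analogue of convolution on unipotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The braided line is the simplest of the braided groups which quantize the
unipotent radicals $N$ of the parabolic subgroups of a complex semisimple
group. We give an analytic meaning to convolution on all of them, for every
$0<q<1$. More precisely, we prove that the semidirect product of $N$ with its
compact Levi factor is quantized by a unimodular locally compact quantum
group, whose Haar weight is an explicit multiple Jackson integral. Thus
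$q$-convolution is defined on all of $L^1$, where it is associative,
contractive and positive. In rank one this is Woronowicz's quantum $E(2)$.
If $N$ is abelian then radial convolution is commutative. If the parabolic
subgroup is conjugate to its opposite, as a Borel subgroup always is, we also
obtain an explicit Plancherel formula, with a kernel built from
$q$-exponentials.
\end{abstract}

\noindent{\sl Mathematics Subject Classification}: 33D80, 46L67 (primary);
17B37, 43A30 (secondary).

\noindent{\sl Key words and phrases}: $q$-convolution, braided group, Jackson
integral, locally compact quantum group, contraction, $q$-Fourier transform.

\section{Introduction}

On a locally compact group any two integrable functions can be convolved, the
product of two probability densities is a probability density, and the Fourier
transform turns convolution into multiplication. Kempf and Majid \cite{KM}
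developed an algebraic counterpart of integration, convolution and Fourier
transform for braided groups. Carnovale and Koornwinder \cite{CK} asked on
which functions these formulas make analytic sense. For the braided line they
studied the product
\begin{equation}\label{CK}
f*g=\sum_{e=0}^\iy\frac{(-1)^e\mu_e(f)}{[e]_q!}\,\partial^eg,
\end{equation}
where the $\mu_e(f)$ are normalized $q$-moments and $\partial$ is the
$q$-derivative. They worked with analytic functions whose moments decay very
fast, and even among these they met pairs which do not commute. See also
\cite{Ca2}, and \cite{Ca1} for the Fourier transform on quantum $n$-space.

Our aim is to obtain a theory with the strength of the classical one for every
braided group which quantizes a unipotent radical. We need some notation to
describe it.

Fix $0<q<1$. Let $K$ be a simply connected compact semisimple Lie group with
maximal torus $T$, simple roots $\al_i$ ($i\in I$), fundamental weights
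$\varpi_i$, and $\rho=\sum_i\varpi_i$. Write $t^\mu$ for the character of $T$
with weight $\mu$. Fix $S\subset I$ and put $\la=\sum_{i\notin S}\varpi_i$.
The set $S$ determines a Levi subgroup $L\subset K$ and a unipotent radical
$N$ in the complexification of $K$. Choose a reduced expression
$w_0=s_{i_1}\cdots s_{i_r}$ for the longest Weyl group element and put
$\be_k=s_{i_r}\cdots s_{i_{k+1}}\al_{i_k}$. Our $q$-lattice, Hilbert space and
algebra of bounded functions are
\begin{gather*}
\cN=\{n\in\ZZ^r\mid n_k\ge0\text{ if }i_k\in S\},\\
\cH=\ell^2(\cN)\ot L^2(T),\qquad M=B(\ell^2(\cN))\vt L^\iy(T).
\end{gather*}
The {\em $q$-integral} of a positive $x\in M$ is
\begin{equation}\label{integral}
\ph(x)=\sum_{n\in\cN}q^{2\sum_kn_k(\rho,\be_k)}\int_T\ip{x(t)e_n}{e_n}\,dt .
\end{equation}
On diagonal operators this is a multiple Jackson integral. The predual $M_*$
plays the role of $L^1$, and its states are the probability distributions.

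Replacing $\cN$ by $\Zplus^r$ we get objects $\cH^c$, $M^c$, $\ph^c$. The
algebra $M^c$ is $L^\iy$ of the compact quantum group $K_q$, so it has a
comultiplication $\De^c$. For $m\in\Zplus$ define $J_m\colon\cH\to\cH^c$ by
$$
J_m(e_n\ot f)=e_{n'}\ot t^{-m\la}f,\qquad n'_k=n_k+m\ip{\la}{\al_{i_k}^\vee},
$$
where $e_{n'}=0$ if $n'\notin\Zplus^r$.

\begin{definition}\label{defconv}
For $x\in M$ put
$$\De_m(x)=(J_m\ot J_m)^*\,\De^c(J_mxJ_m^*)\,(J_m\ot J_m).$$
The {\em $q$-convolution product} of $\om,\om'\in M_*$ is
$\om*\om'=\lim_{m\to\iy}(\om\ot\om')\circ\De_m$.
\end{definition}

We prove the following, for all $K$, $S$ and $q$.
\begin{itemize}
\item The limit exists in norm for all $\om,\om'$. It makes $M_*$ a Banach
algebra in which products of states are states, and it is dual to a
comultiplication $\De$ on $M$. The algebra $M$ is generated by the polynomial
functions on the quantized group $N\rtimes L$, and on these $\De$ is given by
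the braided addition law (Proposition \ref{generate}, Theorem \ref{assoc}).
\item The $q$-integral is invariant on both sides. Hence $(M,\De)$ is a
unimodular locally compact quantum group in the sense of Kustermans and Vaes
(Theorem \ref{haar}).
\item If $N$ is abelian then radial elements of $M_*$ commute
(Theorem \ref{commute}).
\item If $-w_0S=S$ then $L^2(M,\ph)$ has an orthogonal basis consisting of the
matrix entries of irreducible unitary representations, one representation for
each irreducible representation of $L$, with explicit norms
(Theorem \ref{plancherel}).
\end{itemize}
The condition $-w_0S=S$ holds for $S=\emptyset$, and for every $S$ if
$w_0=-1$. In the remaining cases the abstract Plancherel theorem of
\cite{KV1,KV2} applies, but we do not make it explicit.

The case $K=SU(2)$, $S=\emptyset$ is the quantum $E(2)$ group of Woronowicz
\cite{Wo1}, and Definition \ref{defconv} is modelled on his contraction
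procedure \cite{Wo2}. Its Haar weight and harmonic analysis are found in
\cite{VK,Ba,Koe}, its braided interpretation in \cite{Ro}, and the related
convolution of $q$-normal operators in \cite{KR}. The closest work in higher
rank is by De Commer. He showed that an action of a compact quantum group on a
type I factor produces a locally compact quantum group by ``reflection''
\cite{DC1}, recovered quantum $E(2)$ in this way \cite{DC2}, and studied
related torsors for general $K_q$ \cite{DC4}. The idea of exploiting the type I
factor of a quantum flag manifold is his. We expect that $(M,\De)$ is the
corresponding reflection of $K_q$, but we know of no earlier identification of
these reflections beyond rank one, and our proofs do not use that theory. The
higher rank quantum groups recently constructed in \cite{DSSV,DJM} are of a
different kind: they quantize totally positive split real groups in the
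continuous regime.

The main difficulty is to show that no mass is lost in the limit $m\to\iy$. We
overcome it by realizing the limiting Hilbert space as a multiplicity space
for $K_q$ itself (Lemma \ref{move}). Every unitary intertwiner for $K_q$ then
has a unitary limit, and the only computation required is in rank one.

\medbreak\noindent{\bf Further notations}\qquad
We write $(x;q)_k=\prod_{j=0}^{k-1}(1-xq^j)$ and $E_q(x)=(-x;q)_\iy$. For
compact quantum groups see \cite{NT}. Let $\cU$ be the quantized enveloping
algebra of $K$, with generators $E_i,F_i,K_i^{\pm1}$, let $\cU_i$ be generated
by those with index $i$, and put $q_i=q^{(\al_i,\al_i)/2}$. The Hopf
$*$-algebra $\cO$ is spanned by the coefficients
$u_{\xi,\eta}(X)=\ip{X\eta}{\xi}$ of finite-dimensional unitary modules of
type 1. Its quotient belonging to $L$ is $\cO_L$, and the Haar states are $h$
and $h_L$. Tensor products of representations are formed with the
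comultiplication.

Restriction to $\cU_i$ maps $\cO$ onto the algebra of $SU_{q_i}(2)$, generated
by the entries of the unitary matrix
$\left(\begin{smallmatrix}a&-q_ic^*\\c&a^*\end{smallmatrix}\right)$, with
$ac=q_ica$ and $c$ normal. This gives a representation $\pi_i$ of $\cO$ on
$\ell^2(\Zplus)$:
$$
\pi_i(a)e_n=(1-q_i^{2n})^{1/2}e_{n-1},\qquad \pi_i(c)e_n=q_i^ne_n .
$$
Let $\tau_0$ be the representation by multiplication operators on $L^2(T)$, and
put $\Pi=\pi_{i_1}\ot\cdots\ot\pi_{i_r}\ot\tau_0$. Define $\Pi_L$ in the same
way from a reduced word for the longest element $w_S$ of the Weyl group of $L$.
We use two known theorems.
\begin{itemize}
\item[(F1)] (Soibelman \cite{So}.) If $y=s_{j_1}\cdots s_{j_l}$ is reduced, then
$\pi_{j_1}\ot\cdots\ot\pi_{j_l}$ depends only on $y$, up to unitary equivalence.
\item[(F2)] (Reshetikhin and Yakimov \cite{RY}.) The state $h$ is a constant
multiple of $\ph^c\circ\Pi$. Applied to the semisimple part of $L$, this gives
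the same formula for $h_L$ in terms of $\Pi_L$.
\end{itemize}

\section{The braided groups behind the definition}

Let $\tilde\cU$ be the Hopf $*$-algebra with the same presentation,
comultiplication and involution as $\cU$, except that $[E_i,F_i]=0$ for
$i\notin S$; compare \cite{DC3}. It quantizes the real Lie group $N\rtimes L$.
There is a Hopf algebra map $\tilde\cU\to\cU$ which kills $E_i$ for $i\notin S$
and fixes the other generators. Write $u^-$ for the pull-back of $u\in\cO$.

\begin{definition}
The algebra $\cA$ of {\em polynomial functions} is the Hopf $*$-algebra of
functionals on $\tilde\cU$ generated by all $u^-$ and their adjoints.
\end{definition}

The $u^-$ form a Hopf algebra, the quantized coordinate ring of the parabolic
subgroup. It contains $\cO_L$ and projects onto it. By the theorem of Radford
and Majid it is the bosonization $\cB\rtimes\cO_L$ of a braided Hopf algebra
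$\cB$, which is the quantized algebra of holomorphic polynomials on $N$. So
$\cA$ is generated by $\cB$, $\cB^*$ and $\cO_L$. If $S=I$ then $\cA=\cO$.

\begin{example}
For $S=\emptyset$ the braided group $\cB$ is the nilpotent part of $\cU$. If $S$
omits only the first node, one gets quantum $n$-space in type $A_n$, and the
quantum Euclidean spaces in types $B$ and $D$. These are braided covector
algebras as in \cite{KM}. Omitting another node in type $A$ gives rectangular
quantum matrices.
\end{example}

Let $i\notin S$. The restriction of $\cA$ to the rank one subalgebra
$\tilde\cU_i$ is the algebra of quantum $E(2)$, see \cite{VK,Koe}. It is
generated by the unitary $v=a^-$ and the normal element $\ga=c^-$, with
\begin{equation}\label{E2}
v\ga=q_i\ga v,\qquad\De(v)=v\ot v,\qquad\De(\ga)=\ga\ot v+v^{-1}\ot\ga ,
\end{equation}
and the monomials $v^j\ga^k\ga^{*l}$ form a basis. Also $(c^*)^-=0$.

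\begin{remark}
Take $K=SU(2)$, $S=\emptyset$, $q_i=q$. Then $\cB$ is the braided line,
generated by $z=\ga v^{-1}$, and
$$
\De(z^k)=\sum_{e=0}^k\genfrac{[}{]}{0pt}{}{k}{e}_{q^2}v^{-2(k-e)}z^e\ot z^{k-e}.
$$
If a functional satisfies $\om(v^jz^e)=(-1)^e\mu_e(f)$ for all $j$, and $g$ is a
polynomial, then $(\om\ot\id)\De(g(z))$ is (\ref{CK}) with base $q^2$.
\end{remark}

\begin{remark}
Positivity forces us to adjoin $\cB^*$. Addition on the braided line involves
two coordinates with $yx=qxy$. If both are self-adjoint, taking adjoints gives
$xy=q^2xy$, so $xy=0$. We therefore treat $N$ as a real manifold, with
holomorphic and antiholomorphic coordinates. The factor $L$ carries the
braiding.
\end{remark}

\section{Function spaces for $q$-convolution}

In this section $S=I$ is allowed, so that all statements apply also to $\cO$.

A {\em letter} is one of the representations $\pi_i$, or a {\em torus letter},
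that is, a unital $*$-representation $\tau$ of $C(T)$ on a separable Hilbert
space, viewed as a representation of $\cO$. For $i\in S$ we also admit any
representation unitarily equivalent to $\pi_i$. A {\em word} $\si$ is a finite
tensor product of letters, and $H^c_\si$ denotes its Hilbert space. To a letter
we attach a second Hilbert space $H$, a unitary $Q$ on $H$ and a map
$J_0\colon H\to H^c$:
\begin{itemize}
\item for $\pi_i$ with $i\notin S$: $H=\ell^2(\ZZ)$, $Qe_n=e_{n+1}$, and $J_0$
is the projection onto $\ell^2(\Zplus)$;
\item for $\pi_i$ with $i\in S$: $H=H^c$, $Q=1$, $J_0=1$;
\item for a torus letter $\tau$: $H=H^c$, $Q=\tau(t^{-\la})$, $J_0=1$.
\end{itemize}
For a word define $H_\si$, $Q_\si$, $J_0$ as tensor products, and put
$J_m=J_0Q_\si^m$. For $\si=\Pi$ this agrees with the Introduction. We will
constantly use that
\begin{equation}\label{JJ}
J_mJ_m^*=1,\qquad P_m:=J_m^*J_m\uparrow1 .
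\end{equation}

Each word gives a $*$-representation $\tilde\si$ of $\cA$ on a dense subspace
$\cD_\si\subset H_\si$. For $\pi_i$ with $i\notin S$ we restrict to
$\tilde\cU_i$ and put $ve_n=e_{n-1}$, $\ga e_n=q_i^ne_n$ on the finitely
supported vectors. For the other letters we restrict to $L$ and let the letter
act on its whole Hilbert space. For words we take algebraic tensor products.

\begin{lemma}\label{approx}
{\rm(a)} For $b\in\cA$ there are $b_m\in\cO$ such that, for every word $\si$ and
every $\xi\in\cD_\si$,
$$
J_m^*\si(b_m)J_m\xi\to\tilde\si(b)\xi,\qquad
J_m^*\si(b_m^*)J_m\xi\to\tilde\si(b^*)\xi .
$$
{\rm(b)} If $\si$ is a word in the $\pi_i$ and $\tau_0$, there are unit vectors
$\xi_m\in\cD_\si$ with $\ip{\tilde\si(b)\xi_m}{\xi_m}\to\varepsilon(b)$ for all
$b\in\cA$, where $\varepsilon$ is the counit.
\end{lemma}
\Proof
(a) For vectors $\xi,\eta$ of weights $\mu,\nu$ put
$\theta_m(u_{\xi,\eta})=q^{m(\la,\mu-\nu)}u_{\xi,\eta}$. This defines a Hopf
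algebra automorphism of $\cO$. Consider $J_m^*\si(\theta_mu)J_m$. For a torus
letter, or $\pi_i$ with $i\in S$, it equals $\tilde\si(u^-)$. For $\pi_i$ with
$i\notin S$ it is a band matrix, of width bounded in $m$, whose entries tend to
those of $\tilde\si(u^-)$. Indeed, by (\ref{JJ}) it suffices to check this on
$a,a^*,c,c^*$, which $\theta_m$ multiplies by $1,1,q_i^{-m},q_i^m$. This kind of
convergence is preserved by sums, tensor products, products and adjoints.

(b) For $\pi_i$ take $m^{-1/2}(e_m+\cdots+e_{2m-1})$. For $\tau_0$ take
functions concentrating at $1\in T$. For words take tensor products.\qed

Torus letters can be moved through the other letters. Suppose that $\xi,\eta$
have weights $\mu,\nu$ and that $\pi_i(u_{\xi,\eta})\ne0$. Then
$\mu-s_i\nu=k\al_i$ for an integer $k$, and $\pi_i(u_{\xi,\eta})$ lowers the
index $n$ by $k$, as one sees on the generators. Hence
\begin{equation}\label{torus}
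\zeta\ot e_n\mapsto e_n\ot\tau(t^{n\al_i})\zeta
\end{equation}
is a unitary intertwiner from $\tau\ot\pi_i$ to $\pi_i\ot\tau'$, where
$\tau'(t^\mu)=\tau(t^{s_i\mu})$.

The next computation is standard for $\cO$, see \cite{So}.

\begin{lemma}\label{minor}
Let $y=s_{j_1}\cdots s_{j_l}$ be reduced, $y_k=s_{j_{k+1}}\cdots s_{j_l}$, and
$\si=\pi_{j_1}\ot\cdots\ot\pi_{j_l}$. Let $\eta$ be a unit highest weight vector
of weight $\mu$ in an irreducible module, and
$p_k=\ip{y_k\mu}{\al_{j_k}^\vee}$. Let $\xi_0,\dots,\xi_{p_1}$ be an orthonormal
basis of the $\cU_{j_1}$-module generated by the weight space of $y_1\mu$, with
$\xi_s$ of weight $y_1\mu-s\al_{j_1}$. Then $\tilde\si(u^-_{\xi_s,\eta})$ is a
nonzero multiple of
$$
\tilde\pi_{j_1}\bigl((c^sa^{p_1-s})^-\bigr)\ot\tilde\pi_{j_2}(c^-)^{p_2}\ot\cdots
\ot\tilde\pi_{j_l}(c^-)^{p_l}.
$$
For $s=p_1$ the constant has modulus one.
\end{lemma}
\Proof
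Let $\si'$ be $\si$ without its first letter. Then
$$\tilde\si(u^-_{\xi_s,\eta})=\sum_k\tilde\pi_{j_1}(u^-_{\xi_s,\xi_k})\ot
\tilde\si'(u^-_{\xi_k,\eta}).$$
All weights of the Demazure module $\cU_{j_2}\cdots\cU_{j_l}\eta$ are
$\ge y_1\mu$. So $\xi_k$ is orthogonal to it for $k>0$, and only $k=0$
contributes. On $\cU_{j_1}$ the coefficient $u_{\xi_s,\xi_0}$ is a nonzero
multiple of $c^sa^{p_1-s}$, with a constant of modulus one if $s=p_1$. Now use
induction on $l$.\qed

For $b\in\cA$ let $\hat b$ be the adjoint of $\tilde\Pi(b^*)$. It is the closed
operator on $\cH$ given by the matrix $\tilde\Pi(b)$ on its maximal domain.

\begin{proposition}\label{generate}
$M$ is the smallest von Neumann algebra with which all $\hat b$ $(b\in\cA)$ are
affiliated.
\end{proposition}
\Proof
The unitaries of $M'=1\ot L^\iy(T)$ preserve $\cD_\Pi$ and commute with
$\tilde\Pi(\cA)$, so each $\hat b$ is affiliated with $M$. For minimality it
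suffices to prove the following. If
$\si=\pi_{j_1}\ot\cdots\ot\pi_{j_l}\ot\tau_0$ with $(j_1,\dots,j_l)$ reduced,
and if a bounded operator $Y$ satisfies
\begin{equation}\label{weakcomm}
\ip{Y\tilde\si(b)\xi}{\zeta}=\ip{Y\xi}{\tilde\si(b^*)\zeta}
\qquad(b\in\cA,\ \xi,\zeta\in\cD_\si),
\end{equation}
then $Y\in1\ot L^\iy(T)$. For $l=0$ this holds because $L^\iy(T)$ is maximal
abelian.

Let $l>0$ and apply Lemma \ref{minor} with $\mu=\rho$, so that $p_1\ge1$. The
choices $s=p_1$ and $s=p_1-1$ give two operators $x,x'\in\tilde\si(\cA)$ which
are weighted shifts of the basis $e_n\ot t^\nu$. The span of the basis is a core
both for the closure of a weighted shift and for its adjoint. So $Y$ commutes
with these closed operators, and hence with the phases and the spectral
projections of the moduli of $x$ and $x'$. The moduli are diagonal and $|x|$ is
injective. Up to a constant, $|x'|\,|x|^{-1}$ acts only on the first factor, by
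$q_{j_1}^{-n}$ or by $q_{j_1}^{-n}(1-q_{j_1}^{2n})^{1/2}$, and these eigenvalues
are distinct. Up to a constant, the quotient of the phases is the shift
$e_n\mapsto e_{n-1}$ on the first factor. Hence $Y=1\ot Y'$. Inserting the
vectors of Lemma \ref{approx}(b) in the first factor, we see that $Y'$ satisfies
(\ref{weakcomm}) for the shorter word.\qed

The case $S=I$ gives $\Pi(\cO)''=M^c$. Together with (F2) this confirms that
$M^c=L^\iy(K_q)$. In the same way $\Pi_L(\cO)''=L^\iy(L_q)$ is the tensor
product of a type I factor and $L^\iy(T)$.

\section{Associativity of $q$-convolution}

We start with the decomposition of $\pi_i\ot\pi_i$, which goes back to
Koornwinder \cite{Koo}. Let $\tau_i$ be the torus letter on $\ell^2(\ZZ)$ given
by $\tau_i(t^\mu)e_p=e_{p+\ip{\mu}{\al_i^\vee}}$. The closed span of the vectors
$e_j\ot e_k$ with $j-k=p$ will be called {\em sector} $p$.

\begin{lemma}\label{rankone}
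There is a unitary intertwiner $G$ from $\pi_i\ot\tau_i$ to $\pi_i\ot\pi_i$ such
that $G(e_k\ot e_{p-k})$ lies in sector $p$, and
$\|G(e_0\ot e_p)-e_p\ot e_0\|\to0$ as $p\to\iy$.
\end{lemma}
\Proof
Write $q$ for $q_i$. Let $A$ and $C$ be the images of
$\De(a)=a\ot a-qc^*\ot c$ and $\De(c)=c\ot a+a^*\ot c$. Then $A$ preserves each
sector and $C$ raises $p$ by one. In sector $p$ the equation $Af=0$ is a first
order recursion, whose solutions are the multiples of
$$
\sum_{j-k=p}\frac{q^{jk}}{\sqrt{(q^2;q^2)_j(q^2;q^2)_k}}\;e_j\ot e_k .
$$
Let $f_p$ be the positive multiple of norm one. Clearly $f_p-e_p\ot e_0\to0$.
The operator $C$ preserves $\ker A$, is isometric on it since $a^*a+c^*c=1$, and
has nonnegative entries. Hence $Cf_p=f_{p+1}$. The relations of $SU_q(2)$ now
show that
$$
G(e_k\ot e_{p-k})=(q^2;q^2)_k^{-1/2}A^{*k}f_p
$$
defines an isometric intertwiner.

In any representation of $SU_q(2)$ the spaces $A^{*k}\ker A$ span
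$(\ker C)^\perp$. So it remains to prove that $C$ is injective. If $C$ kills
$\sum_kx_ke_{k+p}\ot e_k$, then
$$
q^{p+1}(1-q^{2k+2})^{1/2}x_{k+1}+(1-q^{2k+2p+2})^{1/2}x_k=0
\qquad(k\ge\max(0,-p-1)).
$$
For $p\ge0$ this gives $|x_{k+1}|\ge|x_k|$, so a square summable solution is
zero. For $p<0$ the equation with $k=-p-1$ gives $x_{-p}=0$, and then all $x_k$
vanish.\qed

Put $S'=-w_0S$ and $\la'=-w_0\la$, and let $L'$ be the Levi subgroup of $S'$.
Put $w=w_Sw_0=w_0w_{S'}$. Let $\pi$ be the word belonging to a fixed reduced
expression of $w$, and write $e_0$ for $e_0\ot\cdots\ot e_0\in H^c_\pi$. Let
$\eta$ and $\xi$ be unit vectors of weights $\la'$ and $w\la'=-\la$ in the
irreducible module with highest weight $\la'$. Put
$$u_\circ=u_{\xi,\eta},\qquad u_+=u_{\eta,\eta}.$$
The positive roots made negative by $w$ are those outside the span of $S'$, and
they pair positively with $\la'$. So all exponents $p_k$ in Lemma \ref{minor}
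are positive. It follows, for any reduced expression of $w$, that
\begin{equation}\label{vacuum}
\text{the eigenspace of $|\pi(u_\circ)|$ for the eigenvalue $1$ is spanned by $e_0$.}
\end{equation}

The following lemma is the heart of the paper. When a word is moved through
$\pi$, it comes out acting on $H_\si$ instead of $H^c_\si$.

\begin{lemma}\label{move}
For every word $\si$ there are a word $\si^\sharp$ on the Hilbert space $H_\si$,
consisting of torus letters and letters with index in $S'$, and a unitary
intertwiner
$$Z_\si\colon H^c_\si\ot H^c_\pi\to H^c_\pi\ot H_\si$$
from $\si\ot\pi$ to $\pi\ot\si^\sharp$, such that $\si^\sharp(u_+)=Q_\si$ and
\begin{equation}\label{asymp}
\|Z_\si(J_m\zeta\ot e_0)-e_0\ot Q_\si^m\zeta\|\to0\qquad(\zeta\in H_\si).
\end{equation}
Moreover $(\si\ot\si')^\sharp=\si^\sharp\ot\si'^\sharp$ and
$Z_{\si\ot\si'}=(Z_\si\ot1)(1\ot Z_{\si'})$.
\end{lemma}
\Proof
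We use the last two formulas as definitions. The restriction of $u_+$ to $L'$ is
group-like, and (\ref{asymp}) need only be checked on elementary tensors. So the
required properties pass to tensor products, and we may assume that $\si$ is a
letter.

For a torus letter $\tau$ apply (\ref{torus}) repeatedly. This gives
$\tau^\sharp(t^\mu)=\tau(t^{w\mu})$ and $Z_\tau(\zeta\ot e_0)=e_0\ot\zeta$. In
particular $\tau^\sharp(u_+)=\tau(t^{-\la})=Q$.

Let $\si=\pi_i$ with $i\in S$. Then $w^{-1}\al_i=\al_j$ for some $j\in S'$, and
$s_iw=ws_j$ has length $\ell(w)+1$. By (F1) there is a unitary intertwiner $Z$
from $\pi_i\ot\pi$ to $\pi\ot\pi_j$. The vector $\xi$ is invariant under $\cU_i$
and $\eta$ is invariant under $\cU_j$. So $u_\circ$ acts in the two
representations as $1\ot\pi(u_\circ)$ and $\pi(u_\circ)\ot1$. By (\ref{vacuum})
we have $Z(\zeta\ot e_0)=e_0\ot Y\zeta$ for a unitary $Y$. Take
$Z_\si=(1\ot Y^*)Z$ and $\si^\sharp=Y^*\pi_j(\cdot)Y$. Here
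$\si^\sharp(u_+)=1$.

Let $\si=\pi_i$ with $i\notin S$. Then $w^{-1}\al_i<0$, so by (F1) we have
$\pi\cong\pi_i\ot\pi'$, where $\pi'$ belongs to a reduced expression of $s_iw$.
By (\ref{vacuum}) the equivalence can be chosen to map $e_0$ to $e_0$. Let
$Z_\si$ be the composite
\begin{equation}\label{composite}
\pi_i\ot\pi\cong\pi_i\ot\pi_i\ot\pi'\xrightarrow{G^*\ot1}\pi_i\ot\tau_i\ot\pi'
\longrightarrow\pi_i\ot\pi'\ot\si^\sharp\cong\pi\ot\si^\sharp ,
\end{equation}
where the unnamed arrow comes from (\ref{torus}) and
$\si^\sharp(t^\mu)=\tau_i(t^{s_iw\mu})$. Since
$\ip{s_iw\la'}{\al_i^\vee}=\ip{\la}{\al_i^\vee}=1$, we have $\si^\sharp(u_+)=Q$.
For $\zeta=e_n$, property (\ref{asymp}) follows from Lemma \ref{rankone} with
$p=n+m$.\qed

\begin{proposition}\label{limit}
Let $X$ be a unitary intertwiner from a word $\si$ to a word $\si'$. Then
$X_m:=J_m^*XJ_m$ and $X_m^*$ converge strongly to a unitary
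$X^\iy\colon H_\si\to H_{\si'}$ and its adjoint. This unitary intertwines
$\si^\sharp$ with $\si'^\sharp$, and $Q_\si$ with $Q_{\si'}$. Moreover
\begin{gather}
Z_{\si'}(X\ot1)=(1\ot X^\iy)Z_\si,\label{natural}\\
\ip{X^\iy\tilde\si(b)\zeta}{\zeta'}=\ip{X^\iy\zeta}{\tilde\si'(b^*)\zeta'}
\qquad(b\in\cA,\ \zeta\in\cD_\si,\ \zeta'\in\cD_{\si'}).\label{weak}
\end{gather}
The assignment $X\mapsto X^\iy$ respects products and tensor products.
\end{proposition}
\Proof
For $u\in\cO$ put $u^\natural=(\id\ot h_{L'})\De(u)$. Since $ww_{S'}=w_0$, the
representation $\pi\ot\Pi_{L'}$ generates $B(H^c_\pi)\vt L^\iy(L'_q)$. Applying
the normal map $\id\ot h_{L'}$, we see that the operators $\pi(u^\natural)$ are
weakly dense in $B(H^c_\pi)$. As $\si^\sharp$ factors through $\cO_{L'}$, we have
$(\pi\ot\si^\sharp)(u^\natural)=\pi(u^\natural)\ot1$, and likewise for $\si'$.

The unitary $Z_{\si'}(X\ot1)Z_\si^*$ intertwines $\pi\ot\si^\sharp$ with
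$\pi\ot\si'^\sharp$. By the above it equals $1\ot X^\iy$ for a unitary $X^\iy$,
which gives (\ref{natural}). Lemma \ref{approx}(b), applied to the
representation $\pi$ of $\cO$, shows that $X^\iy$ intertwines $\si^\sharp$ with
$\si'^\sharp$. Evaluation at $u_+$ gives $X^\iy Q_\si=Q_{\si'}X^\iy$. Using
(\ref{asymp}) twice, we find
$$
Z_{\si'}(XJ_m\zeta\ot e_0)=e_0\ot Q_{\si'}^mX^\iy\zeta+o(1)
=Z_{\si'}(J_mX^\iy\zeta\ot e_0)+o(1).
$$
Thus $\|XJ_m\zeta-J_mX^\iy\zeta\|\to0$, and $X_m\to X^\iy$ strongly by
(\ref{JJ}). When contractions converge strongly to a unitary, their adjoints
converge strongly as well.

By (\ref{JJ}), the assignment $X\mapsto X_m$ respects products and tensor
products, and $X_m$ intertwines $J_m^*\si(b_m)J_m$ with $J_m^*\si'(b_m)J_m$. The
remaining statements follow in the limit, by Lemma \ref{approx}(a).\qed

Call a word {\em regular} if it extends to a faithful normal representation of
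$M^c$, which we denote by the same symbol. Since the comultiplication is
implemented by the multiplicative unitaries, tensoring $\Pi$ on either side with
arbitrary words gives a regular word. Let $\iota$ be the torus letter given by
the counit on an infinite-dimensional separable Hilbert space. It has $J_m=1$.

\begin{lemma}\label{regular}
Let $\si$ be a regular word and put $\si_m(x)=J_m^*\si(J_mxJ_m^*)J_m$ for
$x\in M$. Then $\si_m(x)$ converges strongly to $\si_\iy(x)$, where $\si_\iy$ is
a faithful normal unital representation of $M$. For every normal functional
$\om$ on $B(H_\si)$ we have $\|\om\circ\si_m-\om\circ\si_\iy\|\to0$.
\end{lemma}
\Proof
Two faithful normal representations on separable Hilbert spaces become
equivalent after infinite amplification. So there is a unitary intertwiner $X$
from $\Pi\ot\iota$ to $\si\ot\iota$. Then $\si_m(x)\ot1=X_m(x\ot1)X_m^*$, and all
statements follow from Proposition \ref{limit}, with
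\begin{equation}\label{implement}
\si_\iy(x)\ot1=X^\iy(x\ot1)X^{\iy*}.
\end{equation}
\qed

\begin{theorem}\label{assoc}
{\rm(a)} The maps $\De_m$ converge pointwise strongly to a faithful normal unital
$*$-homomorphism $\De\colon M\to M\vt M$, and $\De$ is coassociative.

\noindent{\rm(b)} The limit in Definition {\rm\ref{defconv}} exists in norm and
equals $(\om\ot\om')\circ\De$. The product is associative, it satisfies
$\|\om*\om'\|\le\|\om\|\,\|\om'\|$, and products of states are states.

\noindent{\rm(c)} The representation $\tilde\Pi$ of $\cA$ is faithful. For every
$b\in\cA$ the closed operator $\De(\hat b)$ is an extension of
$\sum\tilde\Pi(b_{(1)})\ot\tilde\Pi(b_{(2)})$.
\end{theorem}
\Proof
Lemma \ref{regular} with $\si=\Pi\ot\Pi$ gives (a) and (b), apart from
associativity and coassociativity, which are equivalent. By (\ref{JJ}) each
$\De_m$ is coassociative. So the products $\om*_m\om'=(\om\ot\om')\circ\De_m$
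are associative. They are contractive and converge in norm, hence their limit is
associative.

The adjoint of $\tilde\Pi(b^*)\ot1$ is $\hat b\ot1$. So (\ref{weak}), applied to
$b^*$ and to the intertwiner in (\ref{implement}), says that
$X^\iy(\hat b\ot1)X^{\iy*}$ extends $\tilde\si(b)\ot1$. Thus $\si_\iy(\hat b)$
extends $\tilde\si(b)$ for every regular word $\si$. For $\si=\Pi\ot\Pi$ this is
the last statement of (c).

Suppose that $\tilde\Pi(b)=0$. By what was just shown, $b$ acts as zero in
$\tilde\Pi\ot\tilde\si$ for every word $\si$, and then $\tilde\si(b)=0$ by Lemma
\ref{approx}(b). An element killed by $\tilde\pi_j\ot\tilde\tau_0$ vanishes on
$\tilde\cU_j$, as one sees from the monomial basis of the rank one algebra.
Taking for $\si$ a product of words $\pi_j\ot\tau_0$, we find that $b$ vanishes
on all products $\tilde\cU_{j_1}\cdots\tilde\cU_{j_l}$. Hence $b=0$.\qed

\begin{remark}\label{independent}
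Up to isomorphism, $(M,\De)$ does not depend on the reduced expression of $w_0$.
Indeed, (F1) gives an intertwiner $X$ between two choices of $\Pi$, and
$\De'_m(X_mxX_m^*)=(X_m\ot X_m)\De_m(x)(X_m\ot X_m)^*$. In the limit,
conjugation by $X^\iy$ carries $\De$ to $\De'$.
\end{remark}

\section{Invariance of the $q$-integral}

Fatou's lemma gives invariance only as an inequality. To obtain equality we use
the unitary antipode $R$ of $K_q$. It is a normal $*$-antiautomorphism of $M^c$
which reverses the comultiplication and is compatible with restriction to
quantum subgroups. In rank one $R(a)=a^*$ and $R(c)=-c$.

\begin{lemma}\label{antipode}
Put $R_m(x)=J_m^*R(J_mxJ_m^*)J_m$. There is a normal unital positive map
$R_\iy\colon M\to M$ such that $\om\circ R_m\to\om\circ R_\iy$ in norm for every
$\om\in M_*$.
\end{lemma}
\Proof
Let $\top$ denote transposition in the bases $e_n$ and $t^\mu$, in which $J_m$
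has real entries. Put $\si^R(u)=\si(R(u))^\top$. Then $\tau_0^R=\tau_0$, while
$\pi_i^R$ is obtained from $\pi_i$ by $a\mapsto a$, $c\mapsto-c$. So
$\pi_i^R=\chi_t\ot\pi_i\ot\chi_{t^{-1}}$, where $\chi_t$ is evaluation at a point
$t\in T$ with $t^{\al_i}=-1$. The contributions of the two characters to $Q$
cancel. Hence, after reversing the order of the tensor factors, $\Pi^R$ is a word
with the same maps $J_m$ as $\Pi$. It is regular, and $(\Pi^R)_m(x)=R_m(x)^\top$.
Apply Lemma \ref{regular}.\qed

\begin{theorem}\label{haar}
For every normal state $\om$ of $M$ and every positive $x\in M$ with
$\ph(x)<\iy$,
$$
\ph\bigl((\om\ot\id)\De(x)\bigr)=\ph(x)=\ph\bigl((\id\ot\om)\De(x)\bigr).
$$
Hence $(M,\De)$ is a unimodular locally compact quantum group with Haar weight
$\ph$, in the sense of {\rm\cite[Definition 1.1]{KV2}}. It is noncompact if
$S\ne I$.
\end{theorem}
\Proof
The weight $\ph$ is normal, semifinite and faithful, and $\ph(1)=\iy$ if
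$S\ne I$. By (F2) there are constants $C_m>0$ such that
\begin{equation}\label{scale}
\ph(J_m^*yJ_m)=C_m\,h(y)\qquad(y\in M^c,\ y\ge0).
\end{equation}
For $x\ge0$ the invariance of $h$ gives
$$\ph\bigl((\om\ot\id)\De_m(x)\bigr)=\om(P_m)\,\ph(P_mxP_m)\le\ph(x).$$
By lower semicontinuity, the weight $\psi=\ph\circ(\om\ot\id)\De$ satisfies
$\psi\le\ph$.

We recall two general formulas from \cite{KV1,KV2}, for the quantum group $K_q$.
If $\vartheta_s$ is its scaling group and $\varsigma_s$ the modular group of $h$,
then $\De^c\varsigma_s=(\vartheta_s\ot\varsigma_s)\De^c$. Furthermore, the
antipode $R\vartheta_{-i/2}$ maps $(\id\ot h)(\De^c(y)(1\ot y'))$ to
$(\id\ot h)((1\ot y)\De^c(y'))$. Let $y,y'$ be projections fixed by $\varsigma$.
Then the first of these two elements is fixed by $\vartheta$, and we get
$$
R\bigl((\id\ot h_{y'})\De^c(y)\bigr)=(\id\ot h_y)\De^c(y'),
\qquad h_y:=h(y\,\cdot\,y).
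$$

Let $p,p'\in M$ be the projections belonging to two finite subsets of $\cN$, and
put $\ph_p=\ph(p\,\cdot\,p)\in M_*$. For large $m$ we have $p,p'\le P_m$. Then
$y=J_mpJ_m^*$ and $y'=J_mp'J_m^*$ are diagonal projections, so they are fixed by
$\varsigma$, by (F2). Using (\ref{scale}) we obtain
$$
(\om\circ R_m\ot\ph_{p'})\De_m(p)=(\om\ot\ph_p)\De_m(p').
$$
Let $m\to\iy$, using Lemma \ref{antipode}, and afterwards let $p\uparrow1$. The
result is $\ph(p')=\psi(p')$.

Thus $\ph-\psi$ is a positive functional on $p'Mp'$ which vanishes at the unit,
so it is zero there. If $\ph(x^*x)<\iy$, then $p'xp'\to x$ as $p'\uparrow1$ in
the norm $\ph(x^*x)^{1/2}$, by (\ref{integral}). Since $\psi\le\ph$, it follows
that $\psi(x^*x)=\ph(x^*x)$. This is left invariance.

Right invariance follows in the same way with the two legs exchanged, since
$(M^c,\De^{c,\rm op})$ is a compact quantum group with the same $h$ and $R$.\qed

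\section{Commutativity of radial $q$-convolution}

Let $A^c=(h_L\ot\id\ot h_L)\circ(\Pi_L\ot\Pi\ot\Pi_L)$ be the two-sided average
over $L$ on $M^c$, and put $A_m(x)=J_m^*A^c(J_mxJ_m^*)J_m$. For the word $\Pi_L$
the map $J_m$ is a unitary in the centre of $L^\iy(L_q)$. Hence
$A_m=(h_L\ot\id\ot h_L)\circ(\Pi_L\ot\Pi\ot\Pi_L)_m$. By Lemma \ref{regular}
there is a normal unital positive map $A$ on $M$ such that
$\om\circ A_m\to\om\circ A$ in norm for all $\om\in M_*$. It is idempotent
because the $A_m$ are. We call $\om$ {\em radial} if $\om\circ A=\om$.

\begin{theorem}\label{commute}
The radial functionals form a closed subalgebra of $M_*$. It is commutative if
the $L$-fixed subspace of every irreducible representation of $K$ has dimension
at most one. In particular it is commutative if $N$ is abelian.
\end{theorem}
\Proof
By (\ref{JJ}), the map $\om\mapsto\om(J_m^*\cdot J_m)$ identifies the functionals
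fixed by $A_m$, under the product $*_m$, with the convolution algebra of normal
$L$-biinvariant functionals on $K_q$. That algebra acts faithfully on the sum of
the spaces of $L$-fixed vectors in the irreducible $\cU$-modules, preserving each
of them. These spaces have the same dimensions as for $q=1$, since the characters
are the same. So the algebra is commutative under our hypothesis. For radial
$\om,\om'$ we have
$$\om*\om'=\lim_{m\to\iy}(\om\circ A_m)*_m(\om'\circ A_m)$$
in norm, and the first two statements follow. If $N$ is abelian then $K/L$ is a
Hermitian symmetric space, so the hypothesis holds.\qed

\section{$q$-Convolution and the Plancherel formula}

From now on we assume $-w_0S=S$, so that $L'=L$ and $\la'=\la$. By Remark
\ref{independent} we may take $\Pi=\pi\ot\Pi_L$. Write $H=H_\pi$, let $(e_j)$ be
its standard basis, and let $e_{ij}$ be the matrix units. After multiplying $\ph$
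by a constant we have, by (F2),
$$
M=B(H)\vt L^\iy(L_q),\qquad\ph(e_{ij}\ot u)=\delta_{ij}\,D_j\,h_L(u),\qquad
D_j=q^{2\sum_{k\le\ell(w)}j_k(\rho,\be_k)}.
$$
The factor $B(H)$ is the algebra of bounded functions on $N$.

The operator $Z_\si$ is itself a unitary intertwiner between two words, so
Proposition \ref{limit} applies to it. The word $\si^\sharp$ now consists of
torus letters and letters with index in $S$. Hence $H_{\si^\sharp}=H_\si$ and
$Q_{\si^\sharp}=\si^\sharp(u_+)^{-1}=Q_\si^{-1}$, and this unitary commutes with
$\si^\sharp(\cO)$. We obtain a unitary
\begin{equation}\label{Zlimit}
Z_\si^\iy=\lim_{m\to\iy}(J_m^*\ot Q_\si^m)\,Z_\si\,(J_m\ot J_m)\colon
H_\si\ot H\to H\ot H_\si .
\end{equation}
Let $W_\si$ be $Z_\si^\iy$ followed by the flip, and put $W=W_\Pi$. This will be
the Fourier kernel. For $u\in\cO_L$ put $u^\sharp=\Pi^\sharp(u)$. By
(\ref{torus}), both $W$ and $u^\sharp$ commute with $M'=1\ot L^\iy(T)$. So
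$W\in M\vt B(H)$ and $u^\sharp\in M$. Write $W=\sum W_{jk}\ot e_{jk}$.

\begin{lemma}\label{corep}
For $u\in\cO_L$ and $y\in B(H)$ we have
\begin{gather}
\De(u^\sharp)=\sum u_{(1)}^\sharp\ot u_{(2)}^\sharp,\qquad
(\De\ot\id)(W)=W_{13}W_{23},\label{rep}\\
\De(y\ot u)=\sum W^*(u_{(1)}^\sharp\ot y)W\ot u_{(2)}.\label{inner}
\end{gather}
\end{lemma}
\Proof
Let $\si=\Pi\ot\iota$ and $\si'=\Pi\ot\Pi\ot\iota$, and let $X$ be as in
(\ref{implement}). The first formula holds because $X^\iy$ intertwines
$\si^\sharp$ with $\si'^\sharp$. Multiply (\ref{natural}) by
$J_m^*\ot Q_{\si'}^m$ on the left and by $J_m\ot J_m$ on the right. Using
(\ref{JJ}) and $Q_{\si'}X^\iy=X^\iy Q_\si$, we get
$$(Z_{\si'})_m(X_m\ot1)=(1\ot X^\iy)(Z_\si)_m .$$
In the limit $W_{\si'}=(X^\iy\ot1)W_\si(X^\iy\ot1)^*$. Now $W_\iota=1$, and
$W_{\Pi\ot\Pi}=W_{13}W_{23}$ by the last formula of Lemma \ref{move}. This
proves (\ref{rep}).

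For $y\in B(H^c_\pi)$ we have
$$
\De^c(y\ot u)=\sum Z_\Pi^*(y\ot u_{(1)}^\sharp)Z_\Pi\ot u_{(2)} .
$$
Indeed, $\Pi^\sharp\ot\Pi_L$ extends to a normal representation of $L^\iy(L_q)$,
so both sides define normal homomorphisms on $M^c$. They agree on $\Pi(\cO)$
because $Z_\Pi$ is an intertwiner. Since $Q_\Pi$ commutes with
$u_{(1)}^\sharp$, it follows for $y\in B(H)$ that
$$\De_m(y\ot u)=\sum(Z_\Pi)_m^*(y\ot u_{(1)}^\sharp)(Z_\Pi)_m\ot u_{(2)}.$$
The limit of this is (\ref{inner}).\qed

Let $U=(u_{ab})$ run through the inequivalent irreducible unitary matrix
corepresentations of $\cO_L$, written in orthonormal weight bases. Their entries
form an orthogonal basis of $L^2(L_q)$. Let $W^U$ be the matrix over $M$ with
entries
$$W^U_{aj,bk}=u_{ab}^\sharp W_{jk}.$$
By (\ref{rep}) it is a unitary representation of $(M,\De)$. Define the
{\em $q$-Fourier transform} of $\om\in M_*$ by $(\cF\om)(U)=(\om\ot\id)(W^U)$.

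\begin{theorem}\label{plancherel}
Assume that $-w_0S=S$.

\noindent{\rm(a)} The representations $W^U$ are irreducible and pairwise
inequivalent.

\noindent{\rm(b)} Their entries $W^U_{aj,bk}$ form an orthogonal basis of
$L^2(M,\ph)$, with squared norms $D_j\,h_L(u_{ab}^*u_{ab})$. Thus, whenever
$\ph(f^*f)<\iy$,
$$
\ph(f^*f)=\sum_U\sum_{a,b,j,k}
\frac{|\ph(f^*W^U_{aj,bk})|^2}{D_j\,h_L(u_{ab}^*u_{ab})}\,.
$$

\noindent{\rm(c)} The transform $\cF$ is injective, and
$\cF(\om*\om')=(\cF\om)(\cF\om')$ for all $\om,\om'\in M_*$.
\end{theorem}
\Proof
(a) Let $Y=(Y_{cd})$, with entries in $B(H)$, intertwine $W^U$ with $W^{U'}$.
This means that
$$\sum_{c,d}W^*\bigl((u'^*_{ca}u_{db})^\sharp\ot Y_{cd}\bigr)W=1\ot Y_{ab}.$$
By (\ref{inner}) the elements $x_{ab}=\sum_{c,d}Y_{cd}\ot u'^*_{ca}u_{db}$ satisfy
$\De(x_{ab})=1\ot x_{ab}$. In a locally compact quantum group this forces the
$x_{ab}$ to be scalars \cite{KV1,KV2}. Applying the counit of $\cO_L$ gives
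$Y_{ab}=x_{ab}$. So $Y$ is a scalar matrix which intertwines $U$ with $U'$, and
Schur's lemma applies.

(b) Let $\Lambda$ be the GNS map of $\ph$. By (\ref{inner}),
$W_{jk}^*W_{jk}$ is obtained from $\De(e_{jj}\ot1)$ by applying a normal state to
the second leg. So $\ph(W_{jk}^*W_{jk})=D_j$ by Theorem \ref{haar}, and we may
define
$$
\Phi(u\ot e_j\ot e_k)=D_j^{-1/2}\Lambda(u^\sharp W_{jk})\qquad(u\in\cO_L).
$$
We must show that $\Phi$ extends to a unitary from $L^2(L_q)\ot H\ot H$ onto
$L^2(M,\ph)$.

By Theorem \ref{haar} and \cite{KV1,KV2} there is a unitary
$V\in B(L^2(M,\ph))\vt M$, the right regular representation, such that
$(\id\ot\om)(V)\Lambda(x)=\Lambda((\id\ot\om)\De(x))$. Let its second leg act on
$\cH=H\ot H_{\Pi_L}$, and let the first leg of $W$ act on $L^2(M,\ph)$. For
$\zeta\in H_{\Pi_L}$, formula (\ref{inner}) gives
$$
V\bigl(\Lambda(e_{ij}\ot u)\ot e_k\ot\zeta\bigr)
=\sum\sum_l\Lambda(W_{il}^*u_{(1)}^\sharp W_{jk})\ot e_l\ot u_{(2)}\zeta ,
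$$
and therefore
$$
(W\ot1)V\bigl(\Lambda(e_{ij}\ot u)\ot e_k\ot\zeta\bigr)
=\sum\Lambda(u_{(1)}^\sharp W_{jk})\ot e_i\ot u_{(2)}\zeta .
$$
The map $e_i\ot e_j\ot u\mapsto D_j^{-1/2}\Lambda(e_{ij}\ot u)$ identifies
$H\ot H\ot L^2(L_q)$ with $L^2(M,\ph)$. The map
$V_L(u\ot\zeta)=\sum u_{(1)}\ot u_{(2)}\zeta$ is an isometric bijection of the
algebraic tensor product $\cO_L\ot H_{\Pi_L}$. Up to a permutation of the
factors, the last display says that $(W\ot1)V=(\Phi\ot1\ot1)V_L$ on a dense
subspace. The left-hand side is unitary. Hence $\Phi$ is isometric and has dense
range.

(c) The product formula follows from (\ref{rep}). If $\cF\om=0$, then
$(\id\ot\om)\De$ kills all entries of all $W^U$. By (b) we get
$(\id\ot\om)(V)=0$. The slices of $V$ are $\sigma$-weakly dense in $M$, so
$\om=0$.\qed

We finish by identifying the special functions in the kernel. By Lemma
\ref{move}, $W$ is the ordered product of the operators $W_\si$ for the letters
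$\si$ of $\Pi$. Consider a letter $\pi_i$ with $i\notin S$, and take the limit of
each arrow in (\ref{composite}). The outer arrows are changes of reduced word.
The limit of (\ref{torus}) is given by the same formula, now also for negative
$n$ where these occur, and for $\tau_i$ it merely permutes the basis. What
remains is $G^\iy$.

\begin{proposition}\label{kernel}
Let $i\notin S$ and write $q$ for $q_i$. For $p\in\ZZ$ and $|z|=1$ put
$$
\Psi_p(z)=\frac{E_{q^2}(q^{p+1}z)}{E_{q^2}(q^{p+1}/z)}=\sum_{j\in\ZZ}\psi_p(j)z^j .
$$
Then, up to one constant factor of modulus one,
$$G^\iy(e_k\ot e_{p-k})=\sum_{j\in\ZZ}\psi_p(j)\,e_{p+k+j}\ot e_{k+j}.$$
\end{proposition}
\Proof
Since $G^\iy$ intertwines the operators $Q$, we may take $k=0$. The unit vector
$G^\iy(e_0\ot e_p)$ lies in sector $p$, so it has the form
$\sum_jx_p(j)e_{p+j}\ot e_j$. Formula (\ref{weak}) for $\ga$ and $\ga^*$, together
with (\ref{E2}), gives
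\begin{align*}
x_{p+1}(j)&=q^{j+p+1}x_p(j+1)+q^jx_p(j),\\
x_p(j)&=q^{j+p}x_{p+1}(j-1)+q^jx_{p+1}(j).
\end{align*}
So $x_p$ solves a symmetric three-term recurrence with off-diagonal coefficients
$q^{2j+p+1}$. The Wronskian of two square summable solutions is constant and
tends to $0$ as $j\to+\iy$, so such a solution is unique up to a scalar.

After cancellation of common zeros, $\Psi_p$ is holomorphic for $|z|>q$. It has
modulus one on the unit circle, and
$$
\Psi_{p+1}(z)=(1+q^p/z)\Psi_p(qz),\qquad\Psi_p(z)=(1+q^{p+1}z)\Psi_{p+1}(qz).
$$
Hence the $\psi_p$ are unit vectors which satisfy the same two recurrences as the
$x_p$. So $x_p$ is a unimodular multiple of $\psi_p$, and by the first recurrence
the multiple does not depend on $p$.\qed

\begin{remark}
The function $\Psi_p$ is Woronowicz's quantum exponential \cite{Wo1}, and its
Fourier coefficients are the $q$-Bessel functions of the $q$-Hankel transform of
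\cite{KS}. The $q$-Fourier transform in \cite{CK} has the kernel $E_q$. Here the
basic factor is that kernel, with base $q^2$, divided by its complex conjugate.
\end{remark}

\end{document}
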